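# The Optimal Length of Approximate Quantum Compiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to leading order, how many CNOTs are needed to approximate an arbitrary $n$-qubit unitary in the CNOT+rotation gate set without ancillae. For a normalized Frobenius error $\varepsilon$ between $2^{-n^2}$ and $1$, the answer is
$$(1+o(1))\,\frac{4^n}{4}\cdot\frac{\ln(1/\varepsilon)+1/4}{\ln(2^n/\varepsilon)},$$
both in the worst case and for a Haar-random target. In particular, at any fixed fidelity the quantum Shannon decomposition can be compressed by a factor of order $n$, and we find the optimal constant.

## 1 Introduction

A quantum compiler turns a target unitary into a circuit of elementary gates. Entangling gates dominate the noise of such a circuit, so it often pays to accept a small compilation error in exchange for a smaller *length*, that is, fewer CNOTs. A basic question is how much length a given error can save.

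Most of the theory concerns exact compilation. Counting parameters gives the theoretical lower bound (TLB) of $\lceil\frac14(4^n-3n-1)\rceil$ CNOTs [1]. The quantum Shannon decomposition (QSD) uses about $\frac{23}{48}4^n$ [2]. This coefficient has since been lowered to $\frac{22}{48}$ [3] and to $\frac{85}{192}$ [4].

A second line of research treats compiling as optimization. Madden and Simonetto [5] minimize the Frobenius distance to the target. They find numerically, on three and five qubits, that the QSD can be halved at almost no cost in fidelity. They leave as an open point the analytic relation between error and length, which was known for two qubits [6]. Further numerical evidence near the TLB is given in [7].

For general $n$, Knill [8] used a covering argument to show that constant error requires $\Omega(4^n/n)$ gates. Very recently, Berry, Rawat, Simon and Low [9] attained this order with Clifford+T gates and in the stronger diamond norm, but using measurements and $\Theta(2^n)$ ancillae. We know of no published ancilla-free construction with $o(4^n)$ CNOTs, nor of one with a matching leading constant.

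In this paper, we settle the open point of [5] to leading order, under full connectivity. Our contributions are the following.

- We show that a rotation angle carries at most $(1+o(1))\ln(2^n/\varepsilon)$ nats of information about the target, which gives a lower bound with an explicit constant.
- We prove a character estimate for the unitary group, and deduce that products of small gates separated by fixed random gates cover the group at the volume bound.
- We share the fixed gates among the branches of a multiplexor, so that their cost vanishes and almost every CNOT supports four fully used angles.

The upper bound is developed through three goals:

- **[G1]** high accuracy, which includes lengths that are a constant fraction of the TLB;
- **[G2]** fixed fidelity;
- **[G3]** the accuracies in between.

**Organization.** Section 2 collects the results that we cite. Section 3 states the main theorem and proves the lower bound. Sections 4 and 5 build programmable circuits. Section 6 reaches [G1], Section 7 reaches [G2] and [G3], and Section 8 concludes.

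## 2 Preliminaries

Let $d=2^n$. For a square matrix of any size, $\tau$ is the normalized trace, $\|A\|_2^2=\tau(A^\dagger A)$, and $\|A\|$ is the operator norm. Densities on $\mathrm U(K)$ are relative to the Haar probability measure. Global phases are free. Throughout, $n$ is large, $c$ and $C$ denote positive constants, and
$$k_0=2\lceil n^{0.1}\rceil,\qquad K_0=2^{k_0},\qquad m=\lceil n^{0.2}\rceil .$$
A *multiplexor* with $g=2^{n-k}$ *branches* is a unitary $\sum_x|x\rangle\langle x|\otimes V_x$ with $V_x\in\mathrm U(2^k)$. We use five known facts.

**(F1)** A $j$-qubit unitary needs at most $4^j$ CNOTs. A diagonal unitary or a uniformly controlled rotation on $n$ qubits needs at most $d$ [2], and a multi-controlled phase needs $O(n^2)$ [10]. For $g=2^{n-k}$, every unitary is a product of $g$ multiplexors with $g$ branches and $g-1$ uniformly controlled rotations [11].

**(F2)** An operator-norm ball of radius $r\le1$ in $\mathrm U(K)$ has measure at least $(r/8)^{K^2}$. Indeed, the Hermitian matrices of norm at most $\pi$ have an $r$-net of at most $(1+2\pi/r)^{K^2}$ points, and $A\mapsto e^{iA}$ is 1-Lipschitz.

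**(F3)** Define
$$R(\varepsilon)=\begin{cases}\ln(1/\varepsilon)+1/4,&0<\varepsilon\le1,\\ (1-\varepsilon^2/2)^2,&1\le\varepsilon<\sqrt2.\end{cases}$$
The spectral measure of a Haar-random $U\in\mathrm U(d)$ satisfies a large deviation principle at speed $d^2$. The rate of a measure with moments $a_r$ is $\sum_{r\ge1}|a_r|^2/r$ [12]. Subject to $\operatorname{Re}a_1\ge1-\varepsilon^2/2$, the minimum rate is $R(\varepsilon)$. It is attained by the Gross–Witten measure, which has real moments and $a_1=1-\varepsilon^2/2$ [12, 13].

**(F4)** Put $Q_r(a)=a_r+\sum_{j=1}^{r-1}a_ja_{r-j}$. If $a(0)$ is the moment sequence of a probability measure on the circle, then so is the solution of $\dot a_r=-\frac r2Q_r(a)$ at all positive times. This flow is multiplication by a free unitary Brownian motion [14].

**(F5)** For a $K\times K$ matrix with $\|B\|<1$, Hua's kernel
$$P_B(W)=\det(I-B^\dagger B)^K\,|\det(I-B^\dagger W)|^{-2K}$$
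is a probability density on $\mathrm U(K)$. It satisfies $\int fP_B=f(B)$ for $f$ holomorphic near the closed operator-norm unit ball [15]. Taking $f(W)=W$ and $f(W)=\ln\det(I-B^\dagger W)$ shows that its mean is $B$ and that
$$\int P_B\ln P_B=-K\ln\det(I-B^\dagger B)\le \frac{K^2\|B\|_2^2}{1-\|B\|^2}.$$

## 3 The best approximate compiling length

Let $L(U,\varepsilon)$ be the least length of an $n$-qubit CNOT+rotation circuit $V$ with $\min_\alpha\|V-e^{i\alpha}U\|_2\le\varepsilon$.

**Theorem 1.** *Fix $\varepsilon_0<\sqrt2$, let $\varepsilon=\varepsilon(n)\in[2^{-n^2},\varepsilon_0]$, and put*
$$L^*=\frac{d^2}{4}\cdot\frac{R(\varepsilon)}{\ln(d/\varepsilon)}.$$
*Then $\max_UL(U,\varepsilon)=(1+o(1))L^*$. For Haar-random $U$, the ratio $L(U,\varepsilon)/L^*$ tends to $1$ in probability.*

**Remark 1.** An error $\varepsilon$ corresponds to the average gate fidelity $\bar F=(1-\varepsilon^2/2)^2+O(1/d)$. For fixed $\bar F\in[1/4,1)$, the optimal length is therefore asymptotic to
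$$\frac{1-2\ln\big(2-2\sqrt{\bar F}\big)}{16\ln2}\cdot\frac{4^n}{n}.$$
With a fixed fraction $\alpha\in(0,1)$ of the TLB, the optimal worst-case error is $d^{-\alpha/(1-\alpha)+o(1)}$. The unnormalized cost of [5], taken up to a global phase, is $d\varepsilon^2/2$. It tends to zero for $\alpha>1/3$ and diverges for $\alpha<1/3$.

By passing to subsequences, it suffices to treat three cases:

- $\ln(1/\varepsilon)\ge n^{0.3}$, which is [G1];
- $\varepsilon$ has a positive limit, which is [G2];
- $\varepsilon\to0$ and $\ln(1/\varepsilon)\le n^{0.3}$, which is [G3].

In the second case, monotonicity and the continuity of $R$ allow us to take $\varepsilon$ fixed. We begin with the lower bound, which sharpens the argument of [8].

**Lemma 1.** *For fixed $\eta\in(0,1)$, the unitaries with $L(U,\varepsilon)\le L:=\lfloor(1-\eta)L^*\rfloor$ have Haar measure $o(1)$.*

*Proof.* Up to a phase, a circuit of length at most $L$ is given by one of at most $n^{2L}$ structures and by at most $p=3n+4L\le2d^2$ rotation angles [1, 5]. Take a grid of $O(nd/\varepsilon)$ angles with spacing $\Delta\le\varepsilon/(nd)$. Round each angle $\theta$ independently to an adjacent grid point $\theta'$, in such a way that $\mathbb E\sin\frac{\theta'-\theta}2=0$. The rounded circuit satisfies $\mathbb EV'=aV$ with $a\ge1-p\Delta^2/8$. Some outcome therefore has $\|V'-V\|_2\le\varepsilon/n$.

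Rounding the phase as well, we cover the set in question by
$$n^{2L}(Cnd/\varepsilon)^{p+1}\le\exp\big((1-\eta+o(1))d^2R(\varepsilon)\big)$$
balls of radius $\varepsilon'=(1+2/n)\varepsilon$.

Each ball has measure at most $\exp(-(1-o(1))d^2R(\varepsilon))$. For fixed $\varepsilon$, this follows from (F3). For $\varepsilon\to0$, note that $\|U-I\|_2\le\varepsilon'$ bounds the average of $|z_i-z_j|^2$ over pairs of eigenvalues by $4\varepsilon'^2$. The Weyl density $\frac1{d!}\prod_{i<j}|z_i-z_j|^2$ is then at most $(2\varepsilon')^{d(d-1)}$. ∎

It remains to compile every $U$ with length $(1+o(1))L^*$.

## 4 A programmable block and shared templates

We first construct a small block with four useful angles per CNOT.

**Lemma 2.** *Every $W\in\mathrm U(K_0)$ with $\|W-I\|\le K_0^{-6}$ has an exact circuit of length $(\frac14+o(1))K_0^2$.*

*Proof.* Write $k=k_0$. Say that a Clifford circuit *exposes* a Pauli string $P$ if some prefix $G$ satisfies $G^\dagger\sigma G=\pm P$ for a single-qubit Pauli $\sigma$. We build a circuit that equals the identity and exposes every non-identity string.

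Cover $\mathbb F_2^k\setminus\{0\}$ by $\lceil(2^k-1)/k\rceil$ bases, using runs of $k$ consecutive powers of a primitive element of $\mathbb F_{2^k}$. For each basis $v_1,\dots,v_k$, proceed as follows.

1. Apply a CNOT circuit $G$ of length $O(k^2)$ with $G^\dagger\mathsf X_iG=\mathsf X^{v_i}$.
2. Split the complete graph on the $k$ qubits into $k-1$ perfect matchings. Run through all unions of these matchings in cyclic Gray code order, toggling a matching with $k/2$ CZ gates.
3. Undo $G$.

In step 2, the neighbourhood of qubit $i$ runs through all subsets of the other qubits. Taking $\sigma=\mathsf X_i,\mathsf Y_i$ thus exposes every string proportional to some $\mathsf X^{v_i}\mathsf Z^z$. Each basis costs $k2^{k-2}+O(k^2)$ CNOTs. The strings $\mathsf Z^z$ are exposed separately, at cost $2k$ each. The total is $4^k/4+O(k2^k)$.

Inserting one rotation for each string gives $V(\theta)=\prod_Pe^{i\theta_PP}$, in some order. On the cube $|\theta_P|\le K_0^{-5}$,
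$$-i\log V(\theta)=\sum_P(\theta_P+e_P(\theta))P,\qquad |e_P(\theta)|\le CK_0^{-6}.$$
There is no identity term, since $\det V=1$ and $\|\log V\|\le 2K_0^{-3}$. Up to a phase, $W=\exp(i\sum a_PP)$ with $|a_P|\le2K_0^{-6}$. The continuous map $\theta\mapsto a-e(\theta)$ sends the cube into itself, and a Brouwer fixed point compiles $W$. ∎

Let $\mathcal W$ be the set of matrices $E^\dagger DE\in\mathrm U(K_0)$, where $D$ is diagonal and $E$ is a unitary with $\|E-I\|\le K_0^{-6}/2$. This set is invariant under phases. Since Haar measure is conjugation invariant, (F2) shows that $\mathcal W$ has measure at least $e^{-5k_0K_0^2}$.

**Definition 1.** A *template* on $k$ qubits is a sequence of fixed gates and *slots*. A *filling* places a gate from $\mathcal W$ in each slot, on the last $k_0$ qubits. The *size* of the template is $K_0^2$ times the number of slots. Its *overhead* is the sum of $4^j$ over the fixed gates, where $j$ is the number of qubits of the gate.

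The next lemma pays the overhead once for many fillings, in the spirit of mass production [16].

**Lemma 3.** *Consider a template on $k\ge n/2$ qubits, with size $p$ and overhead $\Omega$. For each $x$ in a set $\mathcal Z$ of branches, let $V_x$ result from a filling, and let $V_x=I$ otherwise. This multiplexor has a circuit of length*
$$(\tfrac14+o(1))|\mathcal Z|\,p+O(p+\Omega+4^k).$$

*Proof.* Apply the fixed gates without controls. At a slot with fillings $E_x^\dagger D_xE_x$, go through $x\in\mathcal Z$. Apply $E_x$ without controls, then $D_x$ controlled on $x$, then $E_x^\dagger$ without controls. Adjacent uncontrolled gates merge, leaving $|\mathcal Z|+1$ gates to which Lemma 2 applies. Each controlled $D_x$ costs $O(n^2K_0)=o(K_0^2)$.

All branches outside $\mathcal Z$ have now received the same unitary. We undo it by diagonalizing it and controlling only the diagonal factor, at cost $2\cdot4^k+d$. ∎

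## 5 Covering with random templates

We now look for templates of optimal size, allowing a large overhead.

### 5.1 A character estimate

For a highest weight $\lambda_1\ge\dots\ge\lambda_K$ of $\mathrm U(K)$, write $\chi_\lambda$ for the character, $d_\lambda$ for the dimension, and $\Lambda=\lambda_1-\lambda_K$. Let $J\ge2$ divide $K$. Call $Q\in\mathrm U(K)$ *$(J,t)$-spread* if it has $K/J$ disjoint pairs of eigenvalues, each pair at angular distance at least $t$.

Avni, Glazer and Larsen [17] bound characters at elements that are spread in a similar sense. We need a bound that remains effective for very small $t$ and for all weights.

**Lemma 4.** *If $\Lambda\ge1$ and $Q$ is $(J,t)$-spread, then for every integer $w\ge1$ and real $b>0$,*
$$\frac{|\chi_\lambda(Q)|}{d_\lambda}\le\frac{(K^2\Lambda)^b\,w^{K^2/2}}{d_\lambda}+\exp\big(-c\,bJ^{-4}\min(1,wt)^2\big).$$

*Proof.* Order the eigenphases $\theta_r$ so that each of $K/J$ consecutive windows of length $J$ contains one of the separated pairs.

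There are $d_\lambda$ Gelfand–Tsetlin patterns. These are the integer arrays $(x_{r,i})_{1\le i\le r\le K}$ with $x_{K,i}=\lambda_i$ and $x_{r+1,i}\ge x_{r,i}\ge x_{r+1,i+1}$. For a uniformly random pattern,
$$\frac{\chi_\lambda(Q)}{d_\lambda}=\mathbb E\,\omega(x),\qquad \omega(x)=e^{i\sum_r\theta_r\mathrm{wt}_r(x)},\qquad \mathrm{wt}_r(x)=\sum_ix_{r,i}-\sum_ix_{r-1,i}.$$
Place entry $(r,i)$ at $(r-i,i)\in\mathbb Z^2$, with the $\ell^1$ distance. Given its neighbours, an entry with $r<K$ ranges over an integer interval. Its *headroom* is the distance from its value to the top of that interval. Call the entry *loose* if its headroom is at least $w$.

*Step 1: counting.* The headrooms determine the pattern, by induction on $2i-r$, as in Stanley's transfer map [18]. Listing the loose entries with their headrooms, and then the other headrooms, shows that at most $(K^2\Lambda)^bw^{K^2/2}$ patterns have at most $b$ loose entries.

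*Step 2: making an entry oscillate.* To *toggle* an entry is to reflect it in its interval. This is a bijection on patterns. Toggling all of row $r$ is the Bender–Knuth involution, which exchanges $\mathrm{wt}_r$ and $\mathrm{wt}_{r+1}$ [19].

Fix an entry $v$ in a row $r<K$. At most $2J$ adjacent transpositions bring a separated pair to the positions $r,r+1$. Hence there is a product $T$ of at most $2J$ row toggles such that $\omega(Tx)$ depends on $x_v$ only through a factor $e^{i\alpha_vx_v}$, where $\operatorname{dist}(\alpha_v,2\pi\mathbb Z)\ge t$.

Let $T_v$ perform the same toggles, but only within distance $4J$ of $v$. Each round propagates information by distance one. Thus $T_vx$ and $Tx$ agree within distance $2J$ of $v$, and elsewhere neither depends on $x_v$. Since $\omega$ is the exponential of a linear form, $\omega(T_vx)$ depends on $x_v$ through the same factor.

*Step 3: making many entries oscillate.* Let $\mathcal I$ be a set of such entries at mutual distances above $10J$. The maps $T_v$, $v\in\mathcal I$, read and modify disjoint regions. Their composition $T_{\mathcal I}$ is a bijection, and $\omega(T_{\mathcal I}x)$ depends on the entries in $\mathcal I$ only through $\prod_{v\in\mathcal I}e^{i\alpha_vx_v}$.

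Conditioned on the other entries, these $x_v$ are independent and uniform on intervals. A loose entry has an interval of at least $w+1$ points. Over such an interval, the average of $e^{i\alpha_vx_v}$ has modulus at most $\gamma=\exp(-c\min(1,wt)^2)$. Therefore
$$|\mathbb E\,\omega(x)|=|\mathbb E\,\omega(T_{\mathcal I}x)|\le\mathbb E\,\gamma^{\#\{v\in\mathcal I\text{ loose}\}}.$$

Now average this bound over a random $\mathcal I$. Mark each entry with $r<K$ independently with probability $J^{-2}$, and keep the marks that have no other mark within distance $10J$. A pattern with more than $b$ loose entries has at least $cb/J^2$ of them at mutual distances above $20J$. These are kept independently, each with probability at least $c/J^2$. Such patterns give the second term of the claim, and Step 1 gives the first. ∎

### 5.2 One level of covering

The next lemma prescribes the mean of a product of smaller gates. Its proof combines the likelihood encoder of source coding [20] with the Fourier method for random walks on groups [21].

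**Lemma 5.** *Let $K=MK'\le2^n$, where $M$ and $K'\ge K_0$ are powers of two. Suppose that*
$$k_0\le s\le\frac{\ln M}{100},\qquad e^{-s}\le y\le n^3,\qquad N=\Big\lceil\frac{M^2y}{y+\ln M-5s}\Big\rceil .$$
*Let $\sigma$ be a phase-invariant probability measure on $\mathrm U(K')$ with density at most $e^{sK'^2}$. Let $S_0,\dots,S_N$ be independent Haar unitaries in $\mathrm U(K)$. For every probability density $\varphi\le e^{yK^2}$ on $\mathrm U(K)$, one can choose random $u_1,\dots,u_N\in\operatorname{supp}\sigma$, depending on the $S_j$, such that*
$$V=S_0(I_M\otimes u_1)S_1\cdots(I_M\otimes u_N)S_N\quad\text{satisfies}\quad\Big\|\mathbb EV-\int W\varphi(W)\,dW\Big\|\le2^{-n^3}.$$

*Proof.* First smooth $\varphi$ with the heat kernel, multiplying its isotypic component $\varphi_\lambda$ by $\exp(-2^{-2n^3}C_\lambda)$. Here $C_\lambda=\sum\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\ge\Lambda^2/2$. This preserves the upper bound on $\varphi$, makes it positive, and moves its mean by at most $2^{n-2n^3}$.

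Put $\Gamma=\int\varphi(V)\,d\sigma^{\otimes N}$, and sample $(u_j)$ from $\varphi(V)\,d\sigma^{\otimes N}/\Gamma$. For fixed $(u_j)$, the product $V$ is Haar distributed. Hence $\mathbb E\Gamma=1$, and $\mathbb EV$ is within $\mathbb E|\Gamma-1|$ of the mean of $\varphi$. It suffices to prove $\operatorname{Var}\Gamma\le2^{-n^4}$.

Write $\Gamma^2$ using two independent choices $(u_j),(u_j')$, and average over $S_0,S_1,\dots$ in turn. Schur's lemma gives
$$\operatorname{Var}\Gamma=\sum_{\lambda\ne0}\|\varphi_\lambda\|_{L^2}^2\,\zeta_\lambda^N,\qquad\zeta_\lambda=\mathbb E_{u,u'\sim\sigma}\frac{\chi_\lambda(I_M\otimes u^{-1}u')}{d_\lambda}\in[0,1].\tag{1}$$
We have $\|\varphi_\lambda\|^2_{L^2}\le d_\lambda^2$ and $\sum_\lambda\|\varphi_\lambda\|^2_{L^2}\le e^{yK^2}$.

Phase invariance gives $\zeta_\lambda=0$ unless $\sum\lambda_i=0$. The weights with $\Lambda>2^{2n^3}$ contribute at most $\exp(yK^2-2^{2n^3})$. At most $e^{2n^3K}$ weights remain. Each has $\ln(K^2\Lambda)\le2n^3$ and $z:=\ln d_\lambda\ge\ln K$.

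Let $J$ be the power of two in $[n^4,2n^4)$, and let $e^{-J/5}\le t\le1$. If an element of $\mathrm U(K')$ is not $(J,t)$-spread, removing a maximal family of separated pairs leaves at least $K'(1-2/J)$ eigenvalues pairwise within $t$. Its Weyl density is then at most $2^{K'^2}t^{K'^2(1-5/J)}\le(6t)^{K'^2}$. Tensoring with $I_M$ preserves being spread, so
$$\Pr[I_M\otimes u^{-1}u'\text{ is not }(J,t)\text{-spread}]\le(6te^s)^{K'^2}.\tag{2}$$
Note also that $N\ge M^2e^{-s}/n$.

*Large representations, $2z\ge K^2e^{-2s}$.* Put $y_\lambda=\min(y,2z/K^2)$, and apply Lemma 4 with
$$b=K^2e^{-3s},\qquad w=\max(1,\lfloor e^{y_\lambda-1}\rfloor),\qquad t=e^{2s-y_\lambda}/M.$$
The first term is at most $\exp(-K^2e^{-2s}/4)$. Since $wt\ge e^{2s}/(6M)$, the second is at most $\exp(-cK'^2e^s/n^{16})$. Both are below $\exp(-n^4K'^2)$. Together with (2), this gives
$$\zeta_\lambda\le\exp\big(-K'^2(y_\lambda+\ln M-4s)\big).$$
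Because $y_\lambda\le y$, we have $NK'^2(y_\lambda+\ln M-5s)\ge K^2y_\lambda$. Hence
$$\zeta_\lambda^N\le\max(d_\lambda^{-2},e^{-yK^2})\,e^{-NK'^2}.$$
These weights contribute at most $(e^{2n^3K}+1)\exp(-K^2e^{-s}/n)\le e^{-K}$ to (1).

*Small representations, $2z<K^2e^{-2s}$.* Take $b=z/(4n^3)$, $w=1$ and $t=e^{-s}/20$. With $\xi=\min(ze^{-3s},K'^2/2)$, Lemma 4 and (2) give
$$\zeta_\lambda\le e^{-z/2}+e^{-ze^{-3s}}+e^{-K'^2}\le e^{-\xi}\big(1+e^{-z/4}+e^{-K'^2/2}\big)\le e^{-\xi/2}.$$
The last step uses $\xi\ge e^{-3s}$ and $\min(z,K'^2)\ge100s$. Moreover, $N\xi/2\ge ze^s/(2n)\ge(n^5+2)z$.

Weyl's dimension formula gives $d_\lambda\ge\prod_i(1+\lambda_i-\lambda_{i+1})$. These weights therefore contribute at most
$$\sum d_\lambda^{-n^5}\le\Big(\sum_{j\ge1}j^{-n^5}\Big)^{K-1}-1\le K2^{2-n^5}.$$
Adding the three contributions proves the variance bound. ∎

### 5.3 Recursion

We iterate Lemma 5 and track only the means. As in randomized gate synthesis [22], an error of size $r$ then contributes only $r^2$.

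**Theorem 2.** *Let $k=n-o(n)$ and $n^{0.3}\le\ell\le n^2$. There is a random template on $k$ qubits, with overhead at most $2^{5m}4^k$ and size at most*
$$(1+o(1))\,4^k\frac{\ell}{\ell+\ln d},$$
*such that every $W\in\mathrm U(2^k)$ has a random filling whose product $\widehat W$ satisfies $\|\mathbb E\widehat W-W\|\le e^{-2\ell}$.*

*Proof.* Write $2^{k-k_0}=M_0\cdots M_{I-1}$ with powers of two $M_i\in[2^m,2^{2m}]$. Put
$$s=5k_0,\qquad y_0=\ell+\ln n+3,\qquad y_{i+1}=y_i+\ln M_i,\qquad r_i=e^{3-y_i}.$$
Start with the single target $W$ at depth $0$. To each target at depth $i$, apply Lemma 5 with $M_i$, $y_i$ and fresh Haar gates. Take $\varphi$ uniform on the operator-norm ball of radius $r_i$ around the target, as (F2) permits. The resulting $N_i$ gates $u_j$ are the targets at depth $i+1$. Take $\sigma$ to be Haar measure, conditioned on $\mathcal W$ at the last level. The template obtained in this way does not depend on $W$.

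The mean of the ball is the target times a real scalar in $[1-r_i^2/2,1]$. Each application thus has bias at most $r_i^2$. Given their targets, different subtrees are independent, so their means multiply and their biases add. As $N_i\le M_i^2$, the total bias is at most
$$\sum_i(M_0\cdots M_{i-1})^2r_i^2=Ie^{-2\ell}/n^2\le e^{-2\ell}.$$
Each level has overhead at most $2M_i^24^k$, which gives the overhead bound. Finally, the size is
$$K_0^2\prod_iN_i=(1+o(1))\,4^k\prod_i\frac{y_i}{y_{i+1}-5s}=(1+o(1))\,4^k\,\frac{y_0}{y_I},$$
because $\sum_is/y_{i+1}=O(s\ln n/m)=o(1)$. ∎

## 6 High accuracy, towards [G1]

Suppose that $\ln(1/\varepsilon)\ge n^{0.3}$. Put $g=2^{7m}$, $k=n-7m$ and $\ell=\ln(1/\varepsilon)+7m$. Decompose $U$ into $g$ multiplexors as in (F1). For each multiplexor, draw an independent template from Theorem 2 and fill it once for each branch.

The resulting circuit has $\|\mathbb EV-U\|\le ge^{-2\ell}\le\varepsilon^2/2$. Hence
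$$\mathbb E\|V-U\|_2^2=2\operatorname{Re}\tau(I-U^\dagger\mathbb EV)\le\varepsilon^2,$$
and some outcome has error at most $\varepsilon$. By Lemma 3, every outcome has length at most
$$(\tfrac14+o(1))\,g^24^k\frac\ell{\ell+\ln d}+O(g2^{5m}4^k+gd)=(1+o(1))L^*.$$
This proves Theorem 1 in the first case.

## 7 Compiling in small steps

For larger errors, we cannot afford the extra $7m$ in $\ell$. Instead, we move the residual $X=U^\dagger V$ towards the identity by many small random steps, as in successive refinement [23]. We specify only the drift of each step.

### 7.1 A single step

For Hermitian $H$, let $\partial_H\Phi(Y)=\frac d{du}\Phi(Ye^{iuH})|_{u=0}$. Call $\Phi$ *$A$-regular* if
$$|\partial_{H_1}\cdots\partial_{H_j}\Phi|\le A\prod_i\|H_i\|\qquad(1\le j\le3),$$
and if this remains true with any one operator norm replaced by $\|\cdot\|_2$. By Hölder's inequality, a product of normalized traces of words in $Y$, $Y^\dagger$ and fixed contractions is $r^3$-regular, where $r$ is its total degree.

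Put $h=2^{-\lceil n^{0.4}\rceil}$ and $L_0=d^2/(4\ln d)$.

**Lemma 6.** *Let $X\in\mathrm U(d)$, and let $F$ be Hermitian with $\|F\|\le h^{-1/10}$. There are a random circuit $Y$ and a random Hermitian unitary $H$ with the following properties, uniformly in $X$ and $F$.*

1. *The expected length of $Y$ is at most $(1+o(1))L_0\frac h2(\|F\|_2^2+h)$.*
2. *For $0\le r,r'\le n$, both $|\tau(X^rH)|$ and $|\mathbb E\tau(X^rHX^{r'}H)-\tau(X^r)\tau(X^{r'})|$ are at most $h^{1/3}$.*
3. *For every $A$-regular $\Phi$,*
$$\mathbb E\Phi(Y)=\Phi(I)+h\,\partial_F\Phi(I)+\tfrac h2\,\mathbb E\partial_H^2\Phi(I)+O(Ah^{4/3}).$$

The proof borrows block flattening from Yuan, Zhang and Zi [24]. Ordered products over matchings of blocks also appear in [9] and in the work of Liu et al. discussed there.

*Proof.* Multiplying $Y$ by $e^{ih\tau(F)}$ accounts for the trace of $F$, up to $O(Ah^{1.8})$ in item 3. So assume $\tau(F)=0$ and $\|F\|\le2h^{-1/10}$. Put
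$$g=2^{4\lceil n^{0.6}\rceil},\quad K=d/g,\quad M=2^{\lceil\sqrt n\rceil},\quad q=g-1,\quad\delta=\sqrt{h/q}.$$
We view matrices as $g\times g$ arrays of $K\times K$ blocks.

*Step 1: flattening.* Let $Z$ be a traceless contraction and $S$ a Haar unitary. By concentration on $\mathrm U(d)$ [25], for unit vectors $v,v'$,
$$\Pr[|\langle v,SZS^\dagger v'\rangle|>t]\le4e^{-cdt^2}.$$
A union bound over $1/4$-nets shows that each block $B$ of $SZS^\dagger$ has norm at most $C/\sqrt g$, except with probability $e^{-K}$. Hence $\mathbb E\operatorname{Tr}[(B^\dagger B)^n]\le2K(C^2/g)^n$.

This trace is a polynomial of degree $(2n,2n)$ in $S$, whose coefficients have absolute sum $d^{O(n)}$. Random circuits of length $\mathrm{poly}(n)$ reproduce all Haar moments of this degree to within $2^{-n^3}$ [26].

Sum over all blocks of the $n+1$ matrices $F$ and $X^r-\tau(X^r)I$, $1\le r\le n$, each normalized if nonzero. Then take a $2n$-th root. We find one circuit $S$ of polynomial length after which every block of each of these matrices has norm $O(g^{-1/2})$ times that of the matrix. We work in this basis.

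*Step 2: a block with a small prescribed mean.* Let $\|B\|=o(1)$. We produce a random $W\in\mathrm U(K)$ with $\|\mathbb EW-B\|\le h^3$.

Split $P_B$ over the sets $\{P_B\le1\}$, with index $j=0$, and $\{e^{j-1}<P_B\le e^j\}$, with $1\le j\le K^2$. Sample $j$ according to the masses of these sets. By (F5), $\mathbb Ej\le(1+o(1))K^2\|B\|_2^2+2$.

If the chosen mass is below $d^{-3}$, output $I$. This happens with probability at most $1/d$. Otherwise the conditional density is at most $e^{yK^2}$, with $y=h^2+j/K^2$. Apply Lemma 5 to it with $s=2\ln(1/h)$ and Haar $\sigma$, so that $N=(1+o(1))M^2y/\ln M$. Realize each $u_i$ by an independent template from Theorem 2, with $\ell=\ln(M/h^2)$.

The bias is at most $2/d+2^{-n^3}+h^4\le h^3$. The law of the combined template depends only on $N\le M^2$. Its size and overhead are at most $M^3K^2$, and its expected size is at most
$$(1+o(1))\,K^2\,\frac{\|B\|_2^2+h^2}{\ln d}.\tag{3}$$

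*Step 3: the circuit.* For $j=1,\dots,q$, draw a uniform nonzero bit string $a_j$ on the branch register. We will choose multiplexors $V_j$, and put
$$G_j=V_1\cdots V_j,\qquad H_j=G_j\mathsf X^{a_j}G_j^\dagger,\qquad Y_j=e^{i\delta H_1}\cdots e^{i\delta H_j}.$$
The output telescopes:
$$Y=Y_q=V_1e^{i\delta\mathsf X^{a_1}}\cdots V_qe^{i\delta\mathsf X^{a_q}}G_q^\dagger .$$

Let $B_{xx'}=q\delta F_{xx'}$, which has norm $O(h^{0.4})$ by Step 1. The string $a_j$ pairs the branches as $x<x'=x\oplus a_j$. Set $V_{j,x'}=I$, and obtain $V_{j,x}$ from Step 2 with $B=G_{j-1,x}^\dagger B_{xx'}G_{j-1,x'}$. Given the past and $a_j$, the $(x,x')$ block of $H_j$ then has mean within $h^3$ of $B_{xx'}$.

Divide the pairs into groups of $g^{1/4}$. Pairs in the same group with the same $N$ share a template. Different groups use independent randomness, and each $j$ uses fresh randomness.

Each unordered pair occurs once in expectation, and $\sum_{x<x'}\|B_{xx'}\|_2^2\le hg^2\|F\|_2^2/2$. By (3), the main terms of Lemma 3 add up to the bound in item 1. Its additive terms total $O(q\,g^{3/4}M^5K^2)$. The gate $G_q^\dagger$ costs at most $g(2K^2+d)$, by diagonalizing one branch at a time. These costs, the rotations and the change of basis are all $o(L_0h^2)$. This proves item 1.

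*Step 4: the noise.* Let $H=H_j$ for an independent uniform $j$. Its diagonal blocks vanish, so Step 1 gives $\tau(X^rH)=O(g^{-1/2})$.

Condition on $j$, the past and $a_j$. Let $\Pi_i$ project onto the branches of group $i$. The parts $H^{(i)}=\Pi_iH\Pi_i$ are independent, square to $\Pi_i$, and have means of norm $O(h^{0.4})$. Therefore
$$\mathbb E\tau(X^rHX^{r'}H)=\sum_i\mathbb E\tau(X^rH^{(i)}X^{r'}H^{(i)})+O(h^{0.8}).$$
Step 1 also gives $\|\Pi_iX^r\Pi_i-\tau(X^r)\Pi_i\|=O(g^{-1/4})$. Item 2 follows.

*Step 5: the drift.* Given the past, the off-diagonal blocks of $\mathbb EH_j-\delta F$ have norm at most $h^3/q$. The diagonal blocks have norm $O(\delta\|F\|/\sqrt g)$. Hence $\|\mathbb EH_j-\delta F\|_2\le\delta h$. Since $\delta\le h$, Taylor's theorem gives
$$\mathbb E[\Phi(Y_j)-\Phi(Y_{j-1})]=\delta^2\,\mathbb E\big[(\partial_F+\tfrac12\partial^2_{H_j})\Phi(Y_{j-1})\big]+O(A\delta^2h).$$
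Applied to $\Phi=2-2\operatorname{Re}\tau$, this yields $\mathbb E\|Y_j-I\|_2^2=O(h^{0.9})$. For general $\Phi$, replacing $Y_{j-1}$ by $I$ on the right thus costs $O(A\delta^2h^{-0.1}h^{0.45})$. Summing over $j$ proves item 3. ∎

### 7.2 Fixed fidelity, towards [G2]

We steer the spectrum of $X$ along the time reversal of the flow (F4). This is a free analogue of Föllmer's minimum-entropy drift [27].

**The reference path.** For the moment sequence $x$ of a probability measure on the circle, put $G_x(z)=\frac12+\sum_{r\ge1}x_rz^r$. Then $\operatorname{Re}G_x\ge0$ on the disc, and $Q_r(x)$ is the coefficient of $z^r$ in $G_x^2$. For two such sequences $x,p$, with $e=x-p$ and $\rho<1$, Parseval's identity gives
$$\operatorname{Re}\sum_r\rho^{2r}\bar e_r\big(Q_r(x)-Q_r(p)\big)=\operatorname*{avg}_{|z|=\rho}\operatorname{Re}(G_x+G_p)|G_x-G_p|^2\ge\inf\operatorname{Re}G_p\cdot\sum_r\rho^{2r}|e_r|^2.\tag{4}$$

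Fix $\varepsilon'<\varepsilon$, and fix $\kappa<1$ with $\kappa(1-\varepsilon'^2/2)>1-\varepsilon^2/2$. Let $a(t)$ be the flow (F4) started from the minimizer in (F3) for $\varepsilon'$. By (4) with $p=0$, the sum $\sum\rho^{2r}a_r^2/r$ decays at least at rate $1/2$. Letting $\rho\to1$ gives $a_r(t)^2\le rR(\varepsilon')e^{-t/2}$.

For a fixed integer $T$, put $p_r(t)=\kappa^ra_r(T-t)$. These are the real moments of a Poisson-smoothed probability measure $\mu_t$, and
$$\dot p_r=\tfrac r2Q_r(p),\qquad |p_r|\le\kappa^r\min\big(1,C\sqrt r\,e^{-(T-t)/4}\big),\qquad\operatorname{Re}G_p\ge c_0:=\frac{1-\kappa}4.\tag{5}$$
Choose $\rho\in(\kappa,1)$ so close to $1$ that $2\sum_j\kappa^j(\rho^{-j}-\rho^j)\le c_0/2$. Below, $C$ may depend on $\varepsilon',\kappa,\rho$, but not on $T$ or $n$.

**The circuit.** Start from $X_0=U^\dagger$. At the times $t=0,h,\dots,T-h$, put $X_{t+h}=X_tY$, where $Y$ comes from Lemma 6 with
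$$F=b_t(X_t),\qquad b_t(e^{i\theta})=-2\sum_{j\ge1}p_j(t)\sin j\theta .$$

**The error.** Write $x_r=\tau(X^r)$ and $e_r=x_r-p_r$ for $r\in\mathbb Z$, so that $e_0=0$ and $e_{-r}=\bar e_r$. Define
$$\Phi_t(X)=\sum_{r\ge1}\rho^{2r}|e_r|^2/r,\qquad\Psi=\sum_{r\ge1}\rho^{2r}|e_r|^2\ge\Phi_t.$$
Direct differentiation gives
$$\partial_Fx_r=r\sum_{j\ge1}p_j(x_{r-j}-x_{r+j}),\qquad\partial_H^2x_r=-rx_r-r\sum_{j=1}^{r-1}\tau(X^jHX^{r-j}H).$$
Cancelling terms also gives
$$\sum_{j\ge1}p_j(p_{r-j}-p_{r+j})=Q_r(p).\tag{6}$$

The function $Y\mapsto\Phi_t(XY)$ and its time derivative are $O(1)$-regular, and the terms with $r>n$ are negligible. Lemma 6, (5) and (6) therefore yield $\mathbb E\Phi_{t+h}(XY)=\Phi_t(X)+h\mathcal D+o(h)$, where
$$\mathcal D=2\operatorname{Re}\sum_{j,r\ge1}p_j\rho^{2r}\bar e_r(e_{r-j}-e_{r+j})-\operatorname{Re}\sum_r\rho^{2r}\bar e_r\big(Q_r(x)-Q_r(p)\big).$$

By (4), the second part is at most $-c_0\Psi$. In the first part, fix $j$. The terms $e_{r-j}$ with $r>j$ combine with the terms $e_{r+j}$ into
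$$-(1-\rho^{2j})\sum_r\rho^{2r}\operatorname{Re}(\bar e_re_{r+j}),$$
whose modulus is at most $(\rho^{-j}-\rho^j)\Psi$. The terms $e_{r-j}$ with $r<j$ contribute at most $j\rho^{-j}\Phi_t$, by Cauchy–Schwarz. Using (5) and the choice of $\rho$,
$$\mathcal D\le\big(-c_0/2+Ce^{-(T-t)/4}\big)\Phi_t.$$
Since $\Phi_0\le C$ for every $U$, iteration gives
$$\mathbb E\Phi_t(X_t)\le Ce^{-c_0t/2}+o(1).\tag{7}$$

**The length.** By (6), $Q_r(p)=\int iz^rb_t\,d\mu_t$. Consequently
$$\frac d{dt}\sum_r\frac{p_r^2}r=\sum_rp_rQ_r(p)=\frac12\int b_t^2\,d\mu_t,$$
and the integral of the right side over $[0,T]$ is at most $R(\varepsilon')$.

The $r$-th Fourier coefficient of $b_t^2$ has modulus at most $C(1+|r|)^2\kappa^{|r|}e^{-(T-t)/2}$. Hence $\|F\|_2^2$ differs from $\int b_t^2\,d\mu_t$ by at most $Ce^{-(T-t)/2}\sqrt{\Phi_t}$. By (7) and Lemma 6, the expected total length is at most
$$\big(R(\varepsilon')+Ce^{-c_0T/4}+o(1)\big)L_0 .$$

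Fix $\eta>0$. By Markov's inequality, the length is at most $1+\eta$ times this bound with probability at least $\eta/(1+\eta)$. On the other hand, $p_1(T)>1-\varepsilon^2/2$ by a margin independent of $T$. By (7), for large $T$ and then large $n$, the event $\operatorname{Re}\tau(X_T)<1-\varepsilon^2/2$ has probability below $\eta/(1+\eta)$.

Some outcome is therefore both short and within $\varepsilon$ of $U$. Taking $\eta$ small, $T$ large and $\varepsilon'$ close to $\varepsilon$ proves Theorem 1 in the second case.

### 7.3 Intermediate accuracy, towards [G3]

Let $\ell=\ln(1/\varepsilon)\to\infty$, with $\ell\le n^{0.3}$. Here a linear feedback suffices. Write $X=e^{i\Theta}$ and $Y=e^{i\Xi}$, with Hermitian exponents of norm at most $\pi$. Let $\Theta'$ be the corresponding exponent of $XY$.

The quantity $\|\Theta'\|_2$ is the geodesic distance between $e^{i\Theta}$ and $e^{-i\Xi}$. By Duhamel's formula, the exponential does not increase the length of paths. Hence
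$$\|\Theta'\|_2^2\le\|\Theta+\Xi\|_2^2\le\|\Theta\|_2^2+2\operatorname{Im}\tau(\Theta Y)+\tau(|Y-I|^2)+C\tau(|Y-I|^3).$$
Item 3 of Lemma 6 gives, each up to $O(h^{4/3})$,
$$\mathbb E\operatorname{Im}\tau(\Theta Y)=h\,\tau(\Theta F),\qquad\mathbb E\tau(|Y-I|^2)=h,\qquad\mathbb E\tau(|Y-I|^4)=0 .$$
By Cauchy–Schwarz, the cubic term has mean $O(h^{7/6})$. With $\eta=h^{1/7}$, we obtain
$$\mathbb E\|\Theta'\|_2^2\le\|\Theta\|_2^2+2h\,\tau(\Theta F)+(1+\eta)h.\tag{8}$$

Start from $X_0=U^\dagger$, and put $v_j=\pi^2-j(1-\eta)h$. At step $j$, use $F=-\Theta_j/v_j$, and stop once $v_j\le\varepsilon^2/\ell$. This drift is admissible, since $\|F\|\le\pi\ell/\varepsilon^2\le h^{-1/10}$. By (8) and induction, $\mathbb E\|\Theta_j\|_2^2\le v_j$. The expected length is thus at most
$$(1+o(1))L_0\sum_j\frac h2\Big(\frac1{v_j}+h\Big)=(1+o(1))L_0\ell=(1+o(1))L^*.$$

The final error exceeds $\varepsilon$ with probability at most $1/\ell$. The length is at most $1+3/\ell$ times its expectation with probability at least $3/(\ell+3)>1/\ell$. Some outcome satisfies both bounds, which completes the proof of Theorem 1. ∎

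## 8 Conclusions and open points

We have determined the leading term of the trade-off between Frobenius error and CNOT count, from any fixed fidelity down to error $2^{-n^2}$. At the latter end, the length is asymptotic to the TLB. The result is an asymptotic existence statement. It gives no improvement for small registers and makes no claim about exact compilation.

The main open points are:

1. to prove the same law under limited connectivity, and for the fixed `sequ` and `spin` structures of [5];
2. to find the circuits in time polynomial in $d$, which the sampler of Lemma 5 is not known to do;
3. to determine the corresponding constant for the operator norm.
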